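\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\title{On Alspach's criterion for complemented copies of $X_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Alspach's characterization of the complemented
subspaces of Rosenthal's space $X_p$ which contain a complemented copy of
$X_p$. The necessity of his condition is obtained by applying one
consequence of the parallelogram law twice, first to an embedding of $X_p$
and then to its left inverse.
\end{abstract}

\maketitle

\section{Introduction}

The space $X_p$, $2<p<\infty$, was discovered by Rosenthal \cite{R}. It is
isomorphic to a complemented subspace of $L_p$, and it embeds in
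$\ell_p\oplus\ell_2$, though never with complemented range. Johnson and
Odell \cite{JO} proved that $X_p$ is primary, and that a complemented
subspace of $X_p$ is isomorphic to $X_p$ as soon as it contains a
complemented copy of it. (See \cite{KM} for recent related results on
factoring the identity.) Alspach \cite[Theorem 1.3]{A1} showed that the
presence of such a copy can be read off from the coordinates of individual
vectors. His theorem is the subject of this note.

The harder half of the theorem is the necessity of the coordinate condition.
In \cite{A1} the given copy of $X_p$ is first replaced by the span of a block
basis with disjointly supported biorthogonal functionals, and each block is
truncated to a level set. The blocks are then sorted according to the action
of the functionals on the truncations. An estimate of the projection on
specially weighted sums shows that the exceptional truncations span $\ell_p$,
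and these are disposed of by comparing $\ell_p$ with $\ell_2$.

We keep Alspach's level sets and omit the other steps. We work with basis
vectors of a single weight at a time, and Lemma \ref{average} gives both of
the estimates that are needed. Applied to the embedding, it bounds the
$2$-norm of their images from above. Applied to the left inverse, it bounds
the $2$-norm of the truncated images from below. The lemma is a standard type
of estimate and we claim no novelty for it. The idea that operators on these
spaces respect the $2$-norm goes back to \cite{JJ} and \cite{JO}, and a
similar inequality for basis vectors is in \cite[Proposition 4.2]{A2}. For
sufficiency we follow \cite{A1} and \cite{R}, with a shortened computation.

We now fix notation. Let $2<p<\infty$ and $q=2p/(p-2)$, so that
$1/2=1/p+1/q$. For a sequence $v=(v_j)$ of positive numbers, $X_{p,v}$ is the
space of scalar sequences $x$ for which $\|x\|=\max\{|x|_p,|x|_2\}$ is finite,
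where
\[
 |x|_p=\Bigl(\sum_j|x(j)|^p\Bigr)^{1/p},\qquad
 |x|_2=\Bigl(\sum_j v_j^2|x(j)|^2\Bigr)^{1/2}.
\]
The norm $|\cdot|_2$ and its inner product $\langle\cdot,\cdot\rangle$ always
carry the weights of the space in which the vectors lie. The only result we
quote without proof is the one by which $X_p$ is defined
\cite[Theorem 13]{R}: \emph{the spaces $X_{p,v}$ for which}
\begin{equation}\tag{$*$}
 \sum_{v_j<\epsilon}v_j^q=\infty\quad\text{for all }\epsilon>0
\end{equation}
\emph{are mutually isomorphic.} Fix any $w$ satisfying $(*)$ and put
$X_p=X_{p,w}$. For $E\subset\N$ let $\omega(E)=\sum_{j\in E}w_j^q$, and let
$1_Ex$ be the restriction of $x$ to $E$. H\"older's inequality reads
\begin{equation}\label{holder}
 |1_Ex|_2\le\omega(E)^{1/q}\,|1_Ex|_p\qquad(x\in X_p,\ E\text{ finite}).
\end{equation}

Subspaces are closed, operators are bounded and linear, and $[x_n]$ is the
closed linear span of $(x_n)$. For other terminology see \cite{LT}.

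\section{Subspaces of $X_p$ which contain a complemented copy of $X_p$}

We begin with the construction of complemented subspaces. The following is
\cite[Proposition 1.2]{A1} with a perturbation built in. The functionals in
its proof are Alspach's variant of those in \cite[Lemma 7]{R}.

\begin{proposition}\label{blocks}
Let $c,\delta>0$ and $M=\max\{c,\delta^{-1}\}$. Suppose that $(x_n)$ are unit
vectors in $X_p$, that $(I_n)$ are disjoint subsets of $\N$, and that
$E_n\subset I_n$ are finite and nonempty, with
\[
 |1_{E_n}x_n|_2\ge\delta|x_n|_2,\qquad
 c|1_{E_n}x_n|_2\ge\omega(E_n)^{1/q},\qquad
 \sum_n\|x_n-1_{I_n}x_n\|<\frac1M .
\]
Then $[x_n]$ is complemented in $X_p$ and isomorphic to $X_{p,v}$, where
$v_n=|x_n|_2$.
\end{proposition}

\begin{proof}
Put $u_n=1_{E_n}x_n$, and for $t\in X_{p,v}$ and $x\in X_p$ define
\[
 A_0t=\sum_n t(n)1_{I_n}x_n,\qquad At=\sum_n t(n)x_n,\qquad
 (Bx)(n)=\frac{\langle x,u_n\rangle}{|u_n|_2^2}.
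\]
Disjointness gives $\|A_0\|\le1$, and the last hypothesis gives
$\|A-A_0\|<1/M$. By the Cauchy--Schwarz inequality,
$|(Bx)(n)|\le|1_{E_n}x|_2/|u_n|_2$. Hence the first two hypotheses and
\eqref{holder} yield
\[
 v_n|(Bx)(n)|\le\delta^{-1}|1_{E_n}x|_2,\qquad
 |(Bx)(n)|\le c\,|1_{E_n}x|_p .
\]
So $B$ maps $X_p$ to $X_{p,v}$ with norm at most $M$. Since $BA_0=I$, we have
$\|BA-I\|<1$, and $BA$ is invertible. Thus $A$ is an isomorphism onto $[x_n]$,
and $A(BA)^{-1}B$ is a projection onto this space.
\end{proof}

Two observations will be used in the opposite direction. The first holds for
arbitrary weights $v$ and $v'$.

\begin{lemma}\label{average}
If $U:X_{p,v}\to X_{p,v'}$ is an operator and $(u_n)$ is a bounded, disjointly
supported sequence in $X_{p,v}$, then
\[
 \limsup_n|Uu_n|_2\le\|U\|\limsup_n|u_n|_2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\|u_n\|\le1$ and, passing to a subsequence, that
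$|Uu_n|_2$ converges to the left side. The parallelogram law and disjointness
give
\[
 \sum_{n\le m}|Uu_n|_2^2
 =\operatorname*{Ave}_{\pm}\Bigl|U\sum_{n\le m}\pm u_n\Bigr|_2^2
 \le\|U\|^2\max\Bigl\{m^{2/p},\ \sum_{n\le m}|u_n|_2^2\Bigr\}.
\]
Divide by $m$ and let $m\to\infty$, recalling that $p>2$.
\end{proof}

The second describes the level sets of \cite{A1}, with the level left free.

\begin{lemma}\label{level}
Let $x\in X_p$, $b>0$ and $F=\{j: w_j^2\le b^2|x(j)|^{p-2}\}$. Then
\[
 \omega(F)\le b^q|x|_p^p\qquad\text{and}\qquad
 |x-1_Fx|_p^p\le b^{-2}|x|_2^2 .
\]
\end{lemma}

\begin{proof}
For $j\in F$ we have $w_j^q\le b^q|x(j)|^p$, and for $j\notin F$ we have
$|x(j)|^p\le b^{-2}w_j^2|x(j)|^2$. Now sum over $j$.
\end{proof}

We come to Alspach's theorem, which we state for an arbitrary subspace $X$. If
$X$ is complemented in $X_p$, then a subspace of $X$ is complemented in $X$
exactly when it is complemented in $X_p$, and the statement becomes
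\cite[Theorem 1.3]{A1}.

\begin{theorem}\label{main}
For a subspace $X$ of $X_p$, conditions {\rm1)} and {\rm2)} are equivalent.
\begin{itemize}
\item[\rm1)] Some subspace of $X$ is isomorphic to $X_p$ and complemented in
$X_p$.
\item[\rm2)] There are $c,\delta>0$ with the following property. To each
$\epsilon>0$ corresponds an $\epsilon'\in(0,\epsilon)$ such that, for each
$N\in\N$, some unit vector $x\in X$ and some finite set
$E\subset\{N,N+1,\dots\}$ satisfy
\begin{itemize}
\item[\rm a)] $\|1_{[1,N]}x\|<1/N$,
\item[\rm b)] $|1_Ex|_2\ge\delta|x|_2$,
\item[\rm c)] $\epsilon\ge c|1_Ex|_2\ge\omega(E)^{1/q}\ge\epsilon'$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Assume 2), and let $\epsilon'_k$ correspond to $\epsilon=1/k$. Let $(k(n))$ be
the nondecreasing sequence in which each $k\in\N$ occurs
$\lceil(\epsilon'_k)^{-q}\rceil$ times. Put $M=\max\{c,\delta^{-1}\}$,
$\eta_n=2^{-n-2}/M$ and $N_0=0$. Given $N_{n-1}$, apply 2) with
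$\epsilon=1/k(n)$ and some $N>\max\{N_{n-1},1/\eta_n\}$ to obtain $x_n$ and
$E_n$. Then choose $N_n\ge\max E_n$ with $\|1_{(N_n,\infty)}x_n\|<\eta_n$.

The intervals $I_n=(N_{n-1},N_n]$ are disjoint, $E_n\subset I_n$, and
$\|x_n-1_{I_n}x_n\|<2\eta_n$ by a). By Proposition \ref{blocks}, the subspace
$[x_n]$ of $X$ is complemented in $X_p$ and isomorphic to $X_{p,v}$, where
$v_n=|x_n|_2$. From b) and c) we get
\[
 \frac{\epsilon'_{k(n)}}{c}\le v_n\le\frac1{c\,\delta\,k(n)} .
\]
Hence $v_n\to0$ and $\sum v_n^q=\infty$. So $v$ satisfies $(*)$, and 1) holds.

\medskip
Now assume 1). Let $v$ be a sequence which takes each of the values
$1,\frac12,\frac13,\dots$ infinitely often. Since $v$ satisfies $(*)$, there
are operators
\[
 T:X_{p,v}\to X,\qquad S:X_p\to X_{p,v},\qquad ST=I,\quad\|T\|=1 .
\]
Put $K=\|S\|\ge1$ and
\[
 L=2(3K)^{p/2},\qquad c=3KL,\qquad\delta=\frac1{6K}.
\]
Given $\epsilon>0$, choose $a\in\{1,\frac12,\frac13,\dots\}$ with $6Ka\le1$ and
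$2Kca<\epsilon$, and let $\epsilon'=a/(3K)<\epsilon$.

Let $(d_n)$ list the unit basis vectors of $X_{p,v}$ of weight $a$, and put
$x_n=Td_n$. Then $1/K\le\|x_n\|\le1$. The sequence $(d_n)$ is equivalent to
the unit vector basis of $\ell_2$, hence weakly null, so $x_n\to0$
coordinatewise. By Lemma \ref{average} for $T$ we may discard finitely many
terms and assume that
\begin{equation}\label{upper}
 |x_n|_2\le2a\quad\text{for all }n .
\end{equation}

Let $F_n$ be the set given by Lemma \ref{level} for $x_n$ and $b=La$. Then
\begin{equation}\label{cut}
 \omega(F_n)^{1/q}\le La,\qquad
 \|x_n-1_{F_n}x_n\|\le\max\{(2/L)^{2/p},\,2a\}\le\frac1{3K}.
\end{equation}
So there is a finite set $E_n\subset F_n$ for which $u_n=1_{E_n}x_n$ satisfies
$\|x_n-u_n\|\le1/(2K)$. Applying $S$, we get $\|d_n-Su_n\|\le1/2$. The
coordinate of $Su_n$ at $d_n$ therefore has modulus at least $1/2$. This
coordinate has weight $a$, so
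\[
 |Su_n|_2\ge a/2 .
\]
Since $x_n(j)\to0$ and $w_j>0$, each $j$ lies in only finitely many of the
sets $F_n$. Thus $\min E_n\to\infty$, and after passing to a subsequence the
$E_n$ are disjoint. Lemma \ref{average} for $S$ now gives
$a/2\le K\limsup|u_n|_2$, and so
\begin{equation}\label{lower}
 |u_n|_2\ge\frac a{3K}\quad\text{for infinitely many }n .
\end{equation}

Given $N$, take $n$ as in \eqref{lower} and so large that $\min E_n\ge N$ and
$\|1_{[1,N]}x_n\|<1/(KN)$. Put $x=x_n/\|x_n\|$ and $E=E_n$. Then a) holds, and
b) follows from \eqref{upper} and \eqref{lower}. Finally, \eqref{upper},
\eqref{lower}, \eqref{cut} and \eqref{holder}, together with
$1/K\le\|x_n\|\le1$, give
\[
 \epsilon>2Kca\ge c|1_Ex|_2\ge c|u_n|_2\ge La
 \ge\omega(E)^{1/q}\ge|u_n|_2\ge\epsilon',
\]
which is c).
\end{proof}

\begin{remark}
The constants $c$ and $\delta$ obtained above depend only on $p$ and $K$.
Moreover, every sufficiently small $\epsilon$ admits an $a$ comparable to
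$\epsilon$, so for such $\epsilon$ one can take $\epsilon'$ to be a fixed
multiple of $\epsilon$.
\end{remark}

\end{document}
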